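\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\model}{\mathbb M^n_{\bar k}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[The generalized Cartan--Hadamard conjecture]{A short proof of the generalized Cartan--Hadamard conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the generalized Cartan--Hadamard conjecture and of its equality case, in every dimension. The known proofs of the full statement solve a Yamabe-type problem on an isoperimetric boundary. We replace that step by an averaging identity for smooth functions. The same identity gives rigidity, and it lets us ignore any singular set of zero area.
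\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper simplifies the recent solution of the generalized Cartan--Hadamard conjecture. OpenAI \cite{OAI} proved the inequality in every dimension. Agnoletto, Da Silva, Nardulli, and Resende \cite{ADNR2} reproved it, building on \cite{OAI} and on their reduction \cite{ADNR1}, and settled the equality case for every curvature bound. Both arguments construct a minimizer of a critical Sobolev quotient on the regular part of an isoperimetric boundary. Here we prove the full statement without such a minimizer. The earlier history of the problem is surveyed in \cite{GS}.

Throughout, $(M^n,g)$ is a Cartan--Hadamard manifold of dimension $n\ge2$: it is complete, simply connected, and nonpositively curved. Let $\model$ be the simply connected space form of curvature $\bar k$, and let $I_{\bar k}(V)$ be the perimeter of a ball of volume $V$ in it. Sets that differ by a null set are identified.

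\begin{theorem}\label{thm:CH}
Suppose that $\Sec_g\le\bar k\le0$. Every set $E\subset M$ of finite perimeter and finite volume satisfies
\[
P_g(E)\ge I_{\bar k}(\vol_g(E)).
\]
If equality holds and $\vol_g(E)>0$, then $E$, with the distance of $M$, is isometric to a geodesic ball in $\model$.
\end{theorem}

\begin{remark}
This is \cite[Theorem~1.1]{ADNR2}. No lower curvature bound is assumed, and $E$ is not assumed to be bounded. The paper \cite{ADNR2} also treats Alexandrov spaces with two-sided curvature bounds, which its reduction requires. We neither need nor treat them.
\end{remark}

Before 2026, the theorem was known for $n=2$ by Weil \cite{Weil} and Bol \cite{Bol}, for $n=3$ by Kleiner \cite{Kleiner}, and for $n=4$, $\bar k=0$ by Croke \cite{Croke}. Chen, Ghomi, and Wang \cite{CGW1,CGW2} then reached $n\le9$ for $\bar k=0$. OpenAI \cite{OAICAT} also proved a sharp Euclidean filling inequality in $\mathrm{CAT}(0)$ spaces, and Lytchak \cite{Lytchak} streamlined that proof and added rigidity. Those two papers also rely on a Yamabe-type minimizer, and they do not give the comparison with $\bar k<0$.

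\subsection{The sharp Sobolev inequality}

Put $m:=n-1$. Let $E$ be a set of finite perimeter with $0<\vol_g(E)<\infty$. We write $\Sigma$ for its reduced boundary, $\nu$ for its outer unit normal, and $\mu$ for the area measure of $\Sigma$. We say that $E$ has \emph{bounded mean curvature} $H$ if $H$ is a bounded Borel function and
\begin{equation}\label{eq:H}
\int\dv_\Sigma X\,d\mu=m\int H\langle X,\nu\rangle\,d\mu
\end{equation}
for all smooth compactly supported vector fields $X$ on $M$.

The following inequality is of the type introduced by Michael and Simon \cite{MS}. For $C^{1,1}$ hypersurfaces it is \cite[Theorem~3.1]{OAI}. Case and Mengesha \cite{CM} proved it for submanifolds of space forms, and related inequalities appear in \cite{ChenMa}. In the version below, the test function need not vanish near the singularities of the boundary. The proof is in Appendix~\ref{app:MS}.

\begin{theorem}[Michael--Simon inequality]\label{thm:MS}
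Let $n\ge4$ and $\Sec_g\le\bar k\le0$, and let $E$ have bounded mean curvature $H$. Put $q:=\frac{2m}{m-2}$ and $c_n:=m\,\omega_m^{2/m}$, where $\omega_m$ is the area of the unit sphere $\bS^m$. Then every positive smooth function $v$ on $M$ satisfies
\begin{equation}\label{eq:MS}
\cQ(v):=\int\Bigl((q-2)|\nabla_\Sigma v|^2+m(H^2+\bar k)v^2\Bigr)d\mu\ \ge\ c_n\|v\|_{L^q(\mu)}^2 .
\end{equation}
\end{theorem}

\subsection{Contribution and relation to earlier work}

We keep the geometric input of \cite{OAI}: the sphere-valued maps $\Phi$, the fact that they can be balanced, the completed square \eqref{eq:square}, and the plan of testing \eqref{eq:MS} with a constant on an extremal boundary. Reading rigidity off the completed square is the idea of \cite{ADNR2}. We prove all of these here. Balanced coordinates were used as variations by Hersch \cite{Hersch}, Li and Yau \cite{LY}, and Frank and Lieb \cite{FL}.

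The new step is Lemma~\ref{lem:average}. We multiply the probability density $v^q$ by $1+\tau\langle e,\Phi\rangle$ and average over all unit vectors $e$. The average of $\cQ$ is given by an exact formula, and this has two consequences.
\begin{enumerate}[\upshape (i)]
\item The formula holds for every smooth positive $v$, so it applies directly to a minimizing sequence. No minimizer is needed. Sobolev spaces, Rellich's theorem, the Br\'ezis--Lieb lemma, and the Euler--Lagrange equation all drop out.
\item The average of any linear functional of $v^q$ is unchanged, so we may reward $v$ for living on the regular part of the boundary. It then suffices that the singular set have zero area. We need no bound on its dimension and no capacity argument.
\end{enumerate}
Hang and Wang \cite{HW} earlier avoided the critical minimizer in a Frank--Lieb argument on the Heisenberg group, by using subcritical minimizers. Our random linear tilt resembles one step of Eldan's stochastic localization \cite{Eldan}.

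There are two further savings. Following Almgren \cite{Almgren}, we minimize an isoperimetric deficit once, and we do so with a weighted volume. This replaces the obstacle problem and the differential inequality for the profile in \cite{OAI}, as well as the limit spaces in \cite{ADNR1,ADNR2}. We also balance by minimizing a function, as for the conformal barycenter of Douady and Earle \cite{DE}, instead of using Brouwer's theorem. Dimensions two and three are included through short classical arguments, namely Gauss--Bonnet and the conformal area of \cite{LY}.

\subsection{AI disclosure}

This paper was written by an AI system. It has not been refereed or formally verified.

\section{Preliminaries}

From now on $\Sec_g\le\bar k\le0$. Let $s$ solve $s''+\bar ks=0$ with $s(0)=0$ and $s'(0)=1$. Then $(s')^2+\bar ks^2=1$ and $s(r)=2s(r/2)s'(r/2)$. The round metric of a unit sphere is denoted by $\sigma$.

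Given $p\in M$, we use the polar coordinates $r:=d(p,\cdot)$ and $\theta:=\exp_p^{-1}/r$, and we set $\bar g_p:=dr^2+s(r)^2\sigma$. Thus $(M,\bar g_p)$ is a copy of $\model$. The Hessian and Rauch comparison theorems \cite[Chapter~6]{Petersen} give
\begin{equation}\label{eq:comparison}
\Hess r\ge\frac{s'(r)}{s(r)}\,(g-dr\otimes dr),\qquad g\ge\bar g_p .
\end{equation}

We use freely the basic theory of sets of finite perimeter \cite{Maggi}: compactness, lower semicontinuity, blow-up at points of $\Sigma$, and the first variation formulas. For $n\ge4$, the only other inputs are the following two classical theorems. Both are used only in Appendix~\ref{app:MS}.

\begin{enumerate}[\upshape (A)]
\item \emph{Allard's theorem} (\cite{Allard}, \cite[Theorem~24.2]{Simon}). If $E$ has bounded mean curvature, then near each point of $\Sigma$ the measure $\mu$ is the area measure of an embedded $C^1$ hypersurface. The Euclidean statement applies after a local isometric embedding of $M$, because $\mu$ has density one at each point of $\Sigma$.
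\item \emph{The Aubin--Talenti inequality} \cite{Aubin,Talenti}. For $m\ge3$ and $w\in C_c^1(\R^m)$, we have $(q-2)\|\nabla w\|_{L^2}^2\ge c_n\|w\|_{L^q}^2$.
\end{enumerate}

The next three lemmas are proved in Appendix~\ref{app:lemmas}. The first one shows that \eqref{eq:H} holds for all smooth vector fields.

\begin{lemma}\label{lem:bounded}
A set with bounded mean curvature is bounded.
\end{lemma}

\subsection{The balancing map}

For $p\in M$ and $t>0$, define a function $\ell=\ell_{p,t}$ and a map $\Phi=\Phi_{p,t}:M\to T_pM\oplus\R$ by
\[
\ell:=t\,s'(r/2)^2+t^{-1}s(r/2)^2,\qquad
\Phi:=\frac1\ell\Bigl(s(r)\,\theta,\ \ t\,s'(r/2)^2-t^{-1}s(r/2)^2\Bigr).
\]
Both are smooth, also at $p$, and $|\Phi|=1$. The map $\Phi$ is the inverse stereographic projection of
\begin{equation}\label{eq:poincare}
x\longmapsto\frac{s(r/2)}{t\,s'(r/2)}\,\theta ,
\end{equation}
which is a dilate of the Poincar\'e model of $(M,\bar g_p)$, or of normal coordinates when $\bar k=0$. In the notation of \cite{ADNR2}, $\ell=1/f$ and $t=1/\lambda$.

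\begin{lemma}\label{lem:map}
For all $p$ and $t$, the following hold.
\begin{enumerate}[\upshape (i)]
\item $\Phi^*\sigma=\ell^{-2}\,\bar g_p$.
\item $2\ell\,\Hess\ell\ge\bigl(1+|\nabla\ell|^2-\bar k\ell^2\bigr)g$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:balance}
If $\varrho$ is a probability measure on $M$ with compact support and no atoms, then $\int\Phi_{p,t}\,d\varrho=0$ for some $p$ and $t$. We say that such a map \emph{balances} $\varrho$.
\end{lemma}

\subsection{A lower bound for $\cQ$}

In the rest of this section, $E$ has bounded mean curvature $H$. Fix $p$ and $t$, and split $Y:=\nabla\log\ell$ along $\Sigma$ as $Y=Y^\top+Y^\nu\nu$. Taking the tangential trace in Lemma~\ref{lem:map}(ii) gives
\[
2\dv_\Sigma Y\ge m\ell^{-2}+(m-2)|Y^\top|^2+m(Y^\nu)^2-m\bar k .
\]
For a smooth function $v$, we put $X=2v^2Y$ in \eqref{eq:H} and add $m\int H^2v^2\,d\mu$ to both sides. This gives
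\begin{equation}\label{eq:first}
\begin{split}
m\int(H^2+\bar k)v^2\,d\mu\ge\int\Bigl(&mv^2\ell^{-2}+mv^2(Y^\nu-H)^2\\
&+(m-2)v^2|Y^\top|^2+4v\langle\nabla_\Sigma v,Y^\top\rangle\Bigr)d\mu .
\end{split}
\end{equation}

Now let $m\ge3$, and define
\[
\cD(v,\Phi):=\cQ(v)-\int v^2|d_\Sigma\Phi|^2\,d\mu ,
\]
where $|d_\Sigma\Phi|$ is the Hilbert--Schmidt norm of $d\Phi$ on $T\Sigma$. By Lemma~\ref{lem:map}(i) and \eqref{eq:comparison}, we have $|d_\Sigma\Phi|^2=\ell^{-2}\tr_\Sigma\bar g_p$ and $\tr_\Sigma\bar g_p\le m$. Since $q-2=\frac4{m-2}$, the gradient term of $\cQ$ completes the square in \eqref{eq:first}:
\begin{equation}\label{eq:square}
\begin{split}
\cD(v,\Phi)\ge\int\Bigl(&v^2\ell^{-2}(m-\tr_\Sigma\bar g_p)+mv^2(Y^\nu-H)^2\\
&+(m-2)\bigl|vY^\top+\tfrac2{m-2}\nabla_\Sigma v\bigr|^2\Bigr)d\mu .
\end{split}
\end{equation}
All three terms are nonnegative. In particular, $\cQ(v)\ge\cD(v,\Phi)\ge0$.

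\subsection{Averaging over tilts}

Let $m\ge3$, and let $\cV$ be the set of positive smooth functions $v$ on $M$ with $\int v^q\,d\mu=1$. By Lemmas~\ref{lem:bounded} and~\ref{lem:balance}, the measure $v^q\mu$ can be balanced for every $v\in\cV$.

\begin{lemma}\label{lem:average}
Let $\varepsilon\ge0$, let $\gamma$ be a bounded Borel function, and put
\[
J(v):=\cQ(v)+\varepsilon\int v^2\,d\mu-\int\gamma\,v^q\,d\mu .
\]
Suppose that $v_i\in\cV$, that $J(v_i)\to\inf_\cV J$, and that $\Phi_i$ balances $v_i^q\mu$. Then
\[
\cD(v_i,\Phi_i)\to0\qquad\text{and}\qquad\varepsilon\int v_i^2\,d\mu\to0 .
\]
\end{lemma}

\begin{proof}
Write $\cQ_\varepsilon(v):=\cQ(v)+\varepsilon\int v^2d\mu$. Since $\cQ_\varepsilon\ge0$ and $\gamma$ is bounded, $\inf_\cV J$ is finite and $\cQ_\varepsilon(v_i)\le L$ for some constant $L$.

Let $v\in\cV$, let $\Phi$ balance $v^q\mu$, and fix $\tau\in(0,1)$. For a unit vector $e\in T_pM\oplus\R$, put
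\[
\chi_e:=\bigl(1+\tau\langle e,\Phi\rangle\bigr)^{1/q}.
\]
Then $v\chi_e\in\cV$, because $\Phi$ is balancing. Let $\mathbb E$ denote the uniform average over $e\in\bS^n$. The vector $\Phi$ has unit length and is orthogonal to the image of $d\Phi$. Rotation invariance of $\mathbb E$ therefore gives, at every point,
\[
\mathbb E\,\chi_e^q=1,\qquad\mathbb E\,\chi_e^2=\alpha,\qquad\mathbb E\,|\nabla_\Sigma\chi_e|^2=\beta\,|d_\Sigma\Phi|^2 .
\]
Here $\alpha$ and $\beta$ are constants. In terms of the first two coordinates $e_1,e_2$ of $e$,
\begin{align*}
\alpha&=\mathbb E\bigl[(1+\tau e_1)^{2/q}\bigr]=1-\frac{(q-2)\,\tau^2}{q^2(n+1)}+O(\tau^3),\\
\beta&=\frac{\tau^2}{q^2}\,\mathbb E\bigl[(1+\tau e_1)^{2/q-2}e_2^2\bigr]=\frac{\tau^2}{q^2(n+1)}+O(\tau^3).
\end{align*}
Since $\mathbb E\,\chi_e^2$ is constant, the cross term $v\langle\nabla_\Sigma v,\nabla_\Sigma\chi_e^2\rangle$ in $|\nabla_\Sigma(v\chi_e)|^2$ has average zero. Hence
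\begin{equation}\label{eq:average}
\mathbb E\,J(v\chi_e)=J(v)-(1-\alpha)\,\cQ_\varepsilon(v)+(q-2)\beta\int v^2|d_\Sigma\Phi|^2\,d\mu .
\end{equation}

The left-hand side is at least $\inf_\cV J$. Taking $v=v_i$ and dividing by $(q-2)\beta$, we obtain
\[
\cD(v_i,\Phi_i)+\varepsilon\int v_i^2\,d\mu\le\frac{J(v_i)-\inf_\cV J}{(q-2)\beta}+L\,\Bigl|1-\frac{1-\alpha}{(q-2)\beta}\Bigr| .
\]
Let $i\to\infty$ and then $\tau\to0$. The right-hand side tends to zero, and both terms on the left are nonnegative.
\end{proof}

\section{Proof of Theorem~\ref{thm:CH}}

Write $I:=I_{\bar k}$. For $V>0$, let $R$ be the radius of the ball of volume $V$ in $\model$, and put $H_{\bar k}:=s'(R)/s(R)>0$. Then
\begin{equation}\label{eq:model}
I(V)=\omega_ms(R)^m,\qquad I'(V)=mH_{\bar k},\qquad H_{\bar k}^2+\bar k=s(R)^{-2}.
\end{equation}

Given a smooth function $\phi:M\to[-1,1]$, let $V_\phi(F):=\int_F\phi\,d\vol_g$. Call $F$ \emph{admissible} if it has finite perimeter, finite volume, and $V_\phi(F)\ge0$. We say that $E$ is \emph{$\phi$-extremal} if $V_\phi(E)>0$ and $E$ minimizes
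\[
P_g(F)-I(V_\phi(F))
\]
among admissible sets.

\begin{proposition}\label{prop:extremal}
Let $E$ be $\phi$-extremal and $V:=V_\phi(E)$. Then $P_g(E)\ge I(V)$. If equality holds and $\phi\equiv1$, then $E$ is isometric to a ball of radius $R$ in $\model$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:CH}]
Suppose that $P_g(F)<I(\vol_g(F))$ for some set $F$ of finite volume. Choose $\phi$ equal to $1$ on a large ball and equal to $-1$ outside a compact set $C$. If the ball is large enough, then $F$ is admissible and $P_g(F)<I(V_\phi(F))$.

Every admissible set has volume at most $2\vol_g(C)$. Hence a minimizing sequence has bounded volume and perimeter, and a subsequence converges in $L^1_{\mathrm{loc}}$ to a set $E$ of finite volume. Along it, $P_g$ is lower semicontinuous, and $V_\phi$ is upper semicontinuous by Fatou's lemma. Since $I$ is continuous and increasing, $E$ is an admissible minimizer. The minimum is negative, so $V_\phi(E)>0$. This contradicts Proposition~\ref{prop:extremal}, and the inequality follows.

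By the inequality, a set of positive volume that attains equality is $1$-extremal. Proposition~\ref{prop:extremal} then gives the second assertion.
\end{proof}

The proof of the proposition starts from the first variation.

\begin{lemma}\label{lem:H}
A $\phi$-extremal set $E$ has bounded mean curvature $H=H_{\bar k}\phi$, where $H_{\bar k}$ corresponds to $V=V_\phi(E)$.
\end{lemma}

\begin{proof}
Move $E$ by the flow of a compactly supported field $X$. The resulting sets are admissible for small times of either sign, so
\[
\int\dv_\Sigma X\,d\mu=I'(V)\int\phi\,\langle X,\nu\rangle\,d\mu .
\]
By \eqref{eq:model}, this is \eqref{eq:H} with $H=H_{\bar k}\phi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extremal}]
Write $P:=P_g(E)>0$. By Lemmas~\ref{lem:H} and~\ref{lem:bounded}, the set $E$ is bounded and
\begin{equation}\label{eq:Hbound}
H^2+\bar k\le s(R)^{-2}.
\end{equation}
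In Steps 1--3 we prove that $P\ge I(V)$. We also show that equality with $\phi\equiv1$ implies:
\begin{equation}\label{eq:ball}
\text{for some $p$, the set $E$ is a ball of $(M,\bar g_p)$ and $P_{\bar g_p}(E)=P$.}
\end{equation}
Step 4 deduces the isometry from \eqref{eq:ball}.

\medskip
\emph{Step 1: Dimensions $n\ge4$.}
The constant $v:=P^{-1/q}$ lies in $\cV$. Theorem~\ref{thm:MS} and \eqref{eq:Hbound} give
\[
m\,\omega_m^{2/m}\le\cQ(v)\le m\,s(R)^{-2}P^{2/m},
\]
that is, $P\ge I(V)$.

Suppose that equality holds and $\phi\equiv1$. Then $\cQ(v)=c_n$, so $v$ minimizes $\cQ$ on $\cV$. Let $\Phi=\Phi_{p,t}$ balance $v^q\mu$. Lemma~\ref{lem:average}, with $\varepsilon=0$, $\gamma=0$, and $v_i=v$, gives $\cD(v,\Phi)=0$. By \eqref{eq:square}, $\mu$-almost everywhere,
\[
Y=H_{\bar k}\,\nu\qquad\text{and}\qquad\bar g_p=g\ \text{ on }T\Sigma .
\]
Since $Y$ is a nonnegative multiple of $\nabla r$, we get $\nu=\nabla r$. Thus, in polar coordinates, the indicator function of $E$ has zero angular derivatives and a nonpositive radial derivative, as a distribution. Hence $E$ is a ball centered at $p$, for both $g$ and $\bar g_p$. The two metrics agree on $T\Sigma$, and \eqref{eq:ball} follows.

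\medskip
\emph{Step 2: Dimension $n=3$.}
Let $p$ be a point where $E$ has density one. The volume of $\Phi_{p,t}(E)\subset\bS^3$ equals $\int_E\ell^{-3}\,d\vol_{\bar g_p}$. It is continuous in $t$, and it tends to zero as $t\to\infty$ because $\ell\ge t$.

As $t\to0$, it tends to the volume of $\bS^3$. Indeed, for fixed $L$, the image of $B_{Lt}(p)$ converges to the cap of stereographic radius $L/2$, by \eqref{eq:poincare}. The image of $B_{Lt}(p)\setminus E$ has volume at most $t^{-3}\vol_g(B_{Lt}(p)\setminus E)$, which tends to zero.

So we can choose $t$ such that $\Phi(E)$ has half the volume of $\bS^3$. By the isoperimetric theorem on the sphere \cite{Schmidt,BDF}, such a set has perimeter at least $4\pi$, with equality only for a hemisphere. Let $\bar\mu\le\mu$ be the area measure of $\Sigma$ for $\bar g_p$. Using Lemma~\ref{lem:map}(i), then \eqref{eq:first} with $m=2$ and $v=1$, and then \eqref{eq:Hbound}, we get
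\[
4\pi\le\int\ell^{-2}\,d\bar\mu\le\int\ell^{-2}\,d\mu\le s(R)^{-2}P .
\]
This says that $P\ge I(V)$. If equality holds, then $\bar\mu=\mu$ and $\Phi(E)$ is a hemisphere. Since $E$ is bounded, it is then a Euclidean ball compactly contained in the model \eqref{eq:poincare}, and hence a ball of $\bar g_p$. This is \eqref{eq:ball}.

\medskip
\emph{Step 3: Dimension $n=2$.}
The function $I$ is Lipschitz near $V$. Hence, if $F$ differs from $E$ only inside a small ball of radius $\rho$, then $P_g(E)\le P_g(F)+C\rho^2$. Taking for $F$ the set $E$ with this ball removed, we see that $E$ has perimeter $O(\rho)$ in the ball. It follows that, in isothermal coordinates, the Euclidean perimeters satisfy
\[
P(E;B_\rho)\le P(F;B_\rho)+C'\rho^2\qquad\text{whenever }E\,\triangle\,F\Subset B_\rho .
\]
By Tamanini's theorem \cite{Tamanini}, a planar set with this property has $C^1$ boundary. Since $H$ is smooth, $\partial E$ is a finite union of disjoint smooth closed curves with geodesic curvature $H\le H_{\bar k}$.

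The outermost of these curves bound $j\ge1$ disjoint discs, whose union $D$ contains $E$. In particular, $\vol_g(D)\ge V$. The Gauss--Bonnet theorem gives
\[
2\pi\le2\pi j=\int_{\partial D}H\,d\mu+\int_D\Sec_g\,d\vol_g\le H_{\bar k}P+\bar kV .
\]
For the model disc, $2\pi=H_{\bar k}I(V)+\bar kV$. Hence $P\ge I(V)$.

If equality holds and $\phi\equiv1$, then $j=1$ and $\partial E=\partial D$. So $E=D$ is a disc of curvature $\bar k$, and its boundary has constant geodesic curvature $H_{\bar k}>0$. Such a disc is convex. For $p\in E$, the Jacobi equation therefore gives $g=\bar g_p$ on $\overline E$. A closed curve of constant geodesic curvature in the model plane is a circle, so \eqref{eq:ball} holds.

\medskip
\emph{Step 4: The isometry.}
Assume \eqref{eq:ball}, with $\phi\equiv1$ and $P=I(V)$. A model ball of perimeter $I(V)$ has radius $R$ and volume $V$, so $\vol_{\bar g_p}(E)=\vol_g(E)$. Together with $g\ge\bar g_p$, this forces $g=\bar g_p$ on $E$. Any two points of $E$ are joined by a $\bar g_p$-geodesic inside $E$, so $d_g\le d_{\bar g_p}$ on $E$. The opposite inequality follows from $g\ge\bar g_p$.
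\end{proof}

\appendix

\section{Proof of the technical lemmas}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:bounded}}

This is the usual monotonicity argument. Let $|H|\le h$, $x\in\Sigma$, and $r=d(x,\cdot)$. Fix a smooth nonincreasing function $\zeta$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. Put $G(\rho):=\int\zeta(r/\rho)\,d\mu$. Since $\Hess(r^2/2)\ge g$, the field $X=\zeta(r/\rho)\,r\nabla r$ satisfies
\[
\dv_\Sigma X\ge m\,\zeta(r/\rho)+(r/\rho)\,\zeta'(r/\rho).
\]
By \eqref{eq:H}, $mG-\rho G'\le mh\rho\,G$, so $e^{mh\rho}\rho^{-m}G(\rho)$ is nondecreasing. Its limit at $\rho=0$ is $\int_{\R^m}\zeta(|y|)\,dy$. Thus $\mu(B_1(x))$ has a positive lower bound independent of $x\in\Sigma$.

Since $\mu$ is finite, $\Sigma$ lies in a ball. The exterior of this ball is connected and has infinite volume. The indicator function of $E$ is constant there, and hence zero. \qed

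\subsection{Proof of Lemma~\ref{lem:map}}

Write $\Phi=(\sin\psi\;\theta,\ \cos\psi)$, where $\tan(\psi/2)=s(r/2)/(t\,s'(r/2))$. Then $\sin\psi=s(r)/\ell$, and differentiating gives $\psi'(r)=1/\ell$. Therefore
\[
\Phi^*\sigma=d\psi^2+\sin^2\!\psi\;\sigma=\ell^{-2}\bar g_p ,
\]
which is (i).

For (ii), put $b:=2s(r/2)^2=\int_0^rs$. Then $s'(r)=1-\bar kb$, $s(r)^2=2b-\bar kb^2$, and
\begin{equation}\label{eq:ell}
\ell=t+ab,\qquad\text{where }a:=\frac{1-\bar kt^2}{2t}>0 .
\end{equation}
By \eqref{eq:comparison}, $\Hess\ell\ge a(1-\bar kb)\,g$. Moreover, $|\nabla\ell|^2=a^2(2b-\bar kb^2)$. Expanding in powers of $b$ and using $2at=1-\bar kt^2$, we find
\[
2\ell\,a(1-\bar kb)=1+|\nabla\ell|^2-\bar k\ell^2 .
\]
This proves (ii). \qed

\subsection{Proof of Lemma~\ref{lem:balance}}

Consider the smooth function
\[
\mathcal B(p,t):=\int\log\ell_{p,t}\,d\varrho\qquad\text{on }M\times(0,\infty).
\]
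By \eqref{eq:ell}, the gradient of $\ell$ with respect to $p$ is $-a\,s(r)\,\theta$. Also, $t\,\partial_t\log\ell$ is the last component of $\Phi$. So $\Phi_{p,t}$ balances $\varrho$ at every critical point of $\mathcal B$, and it suffices to show that $\mathcal B$ has compact sublevel sets.

We have $\ell\ge t+r^2/(4t)\ge\max\{t,r\}$. Hence $t$ and $p$ are bounded on each sublevel set. Since $\varrho$ has compact support and no atoms, there is $\delta>0$ such that every ball of radius $\delta$ has measure at most $1/3$. For $t\le\delta/2$ and every $p$, it follows that
\[
\mathcal B(p,t)\ge\frac13\log t+\frac23\log\frac{\delta^2}{4t}.
\]
This tends to $+\infty$ as $t\to0$. So $t$ is also bounded away from zero on each sublevel set. \qed

\section{Proof of the Michael--Simon inequality}\label{app:MS}

\subsection{Proof of Theorem~\ref{thm:MS}}

Fix $c\in(0,c_n)$ and $\varepsilon,\delta>0$. All norms are taken with respect to $\mu$.

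\medskip
\emph{Step 1: Almost Euclidean patches.}
By (A), near each point of $\Sigma$ the measure $\mu$ is the area measure of a $C^1$ hypersurface. A small piece of it has a chart in which the induced metric is as close to Euclidean as we wish. By (B), the point therefore has an open neighborhood $U\subset M$ such that
\begin{equation}\label{eq:patch}
(q-2)\|\nabla_\Sigma w\|_2^2\ge c\,\|w\|_q^2\qquad\text{for all }w\in C_c^\infty(U).
\end{equation}

Countably many such neighborhoods cover $\Sigma$. By inner regularity, there are finitely many disjoint compact sets $K_j$, each inside such a neighborhood $U_j$, whose union $K$ satisfies $\mu(M\setminus K)<\delta$. Choose functions $\eta_j\in C_c^\infty(U_j)$ with disjoint supports, with $0\le\eta_j\le1$, and with $\eta_j=1$ on $K_j$.

\medskip
\emph{Step 2: A minimizing sequence.}
Let $v_i\in\cV$ be a minimizing sequence for
\[
J(v):=\cQ(v)+\varepsilon\int v^2\,d\mu-c\int_Kv^q\,d\mu .
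\]
Lemma~\ref{lem:average} gives $\|v_i\|_2\to0$. Since $H$ is bounded, it follows that $\cQ(v_i)=(q-2)\|\nabla_\Sigma v_i\|_2^2+o(1)$. In particular, $\|\nabla_\Sigma v_i\|_2$ is bounded, and the product rule gives
\[
\sum_j\|\nabla_\Sigma(\eta_jv_i)\|_2^2\le\|\nabla_\Sigma v_i\|_2^2+o(1).
\]
We now use \eqref{eq:patch}, together with $\|\eta_jv_i\|_q\le1$ and $q>2$:
\[
\cQ(v_i)+o(1)\ge c\sum_j\|\eta_jv_i\|_q^2\ge c\sum_j\|\eta_jv_i\|_q^q\ge c\int_Kv_i^q\,d\mu .
\]
Hence $\inf_\cV J\ge0$.

\medskip
\emph{Step 3: Conclusion.}
By Step 2, every $v\in\cV$ satisfies
\[
\cQ(v)+\varepsilon\|v\|_2^2\ge c\int_Kv^q\,d\mu\ge c\,\bigl(1-\delta\|v\|_\infty^q\bigr).
\]
Letting $\varepsilon,\delta\to0$ and $c\to c_n$, we get $\cQ(v)\ge c_n$. By homogeneity, this is \eqref{eq:MS}. \qed

\end{document}
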